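# Forested planar maps with arbitrary degrees: universality and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Courtiel showed that 4-valent planar maps with a spanning forest, weighted by $u\ge-1$ per component, have three asymptotic regimes according to the sign of $u$. We prove this for general degree weights, including all odd valences and all planar maps counted by edges. This settles the cubic case, which they left open for $u<0$. We also replace the three regimes by one formula that is uniform in $u$. It shows that the transition at size $n$ occurs at $u\asymp1/\log n$, in a window governed by the Landau density.

## 1. Introduction

Maps are planar, rooted, and have at least one edge. We write $v,e,f$ for the numbers of vertices, edges and faces. Given weights $g_k\ge0$, put
$$\mathrm{wt}(M)=\prod_{x\in V(M)}g_{\deg x}\sum_F u^{c(F)-1},$$
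where $F$ runs over the spanning forests of $M$ and $c(F)$ is the number of components. The sum is the Tutte polynomial $\mathsf T_M(u+1,1)$, so it is non-negative for $u\ge-1$.

Fix $\beta\in\{0,1\}$ and define the size $|M|=f-2+\beta v$. Thus we count by faces if $\beta=0$ and by edges if $\beta=1$. We study
$$Z_n(u)=\sum_{|M|=n}\mathrm{wt}(M).$$

### 1.1 Previous results

For 4-valent maps, Bousquet-Mélou and Courtiel [BC] proved that, for fixed $u$,
$$Z_n(u)\sim c_u\,\rho_u^{-n}\times\begin{cases}n^{-3}(\log n)^{-2},&-1\le u<0,\\ n^{-3},&u=0,\\ n^{-5/2},&u>0.\end{cases}\tag{1}$$
The case $u=0$ goes back to Mullin [Mu].

For cubic maps they proved (1) only for $u\ge0$. For $u<0$ they found the radius of convergence and the singular behaviour along the real axis, but could not exclude other dominant singularities. They conjectured (1) in that case, and raised the problem of non-regular maps.

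Courtiel [Co, Ch. 7–8] extended (1) to all even valences and to aperiodic families with even degrees. Non-rigorous matrix-model analyses are given in [CS, BCS]. The latter paper predicts that the first regime extends below $u=-1$.

To my knowledge, the first line of (1) has not been proved for any family with odd degrees. I also know of no estimate uniform near $u=0$, for any family.

### 1.2 New results

Let $P(y)=\sum_{k\ge1}g_ky^{k-1}$, and put
$$d=\gcd\{k-2+2\beta:\ k\ge2,\ g_k>0\},\qquad h=\gcd(d,2),\qquad q=d/h.$$
We make two assumptions.

* **(H1)** Some $g_k$ with $k\ge3$ is positive. The series $P$ has radius $y_*\in(0,\infty]$, and $P'(y)\to\infty$ as $y\uparrow y_*$.
* **(H2)** If $\beta=0$, then $g_1=g_2=0$. If $\beta=1$ and $g_1>0$, then $d=1$.

The second sentence of (H1) is automatic for bounded degrees. The second sentence of (H2) prevents the period from jumping at $u=-1$, where maps with a leaf have weight zero.

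Since $2|M|=\sum_x(\deg x-2+2\beta)$, only multiples of $q$ occur as sizes. From now on $n$ is a multiple of $q$. We have $h=2$ exactly when all allowed degrees are even, and we call this the *even case*.

For $t>0$ put $s=t^\beta$. Define $y_c(t)\in(0,y_*)$ and $x_c(t)$ by
$$sP'(y_c)=1,\qquad x_c=y_c-sP(y_c).$$
If $sg_2\ge1$, set $y_c=0$.

The Landau density, that of a totally skewed 1-stable law, is
$$\varphi(x)=\frac1{2\pi i}\int e^{\sigma\log\sigma+x\sigma}\,d\sigma,$$
where the contour runs upwards along the rays $\arg\sigma=\pm2\pi/3$. For $\mu>0$ put $\Psi(\mu)=e^\mu\varphi(-1-\log\mu)$. By classical properties of stable densities [Zo], $\Psi$ is continuous and positive, and
$$\Psi(\mu)\sim(\log\mu)^{-2}\quad(\mu\to0),\qquad \Psi(\mu)\sim\sqrt{\mu/2\pi}\quad(\mu\to\infty).\tag{2}$$

**Theorem 1.** *Assume (H1) and (H2). There are continuous positive functions $\rho,C$ on $[-1,\infty)$ and constants $\kappa,m>0$ such that, as $n\to\infty$, uniformly for $u$ in compact subsets of $[-1,\infty)$,*
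$$Z_n(u)\sim C(u)\,\rho(u)^{-n}\,n^{-3}\,\Xi_n(u),$$
*where*
$$\Xi_n(u)=\begin{cases}(1+\kappa|u|\log n)^{-2},&u\le0,\\[2pt] (\kappa u)^{-2}\,\Psi\big(m\,n\,u\,e^{-1/(\kappa u)}\big),&u>0.\end{cases}$$
*The number $\rho(0)$ is the solution of $x_c(t)=2\sqrt t$, and $\kappa=1/\big(\pi\sqrt{x_c\,sP''(y_c)}\big)$, evaluated at $t=\rho(0)$.*

For fixed $u$, Theorem 1 gives (1) for all these families. For example, $g_k\equiv1$ and $\beta=1$ gives all planar maps with $n$ edges, with $\kappa=1/(2\pi)$.

The uniformity is new even for 4-valent maps. If $u=\alpha/(\kappa\log n)$, then by (2)
$$\Xi_n\to(1-\alpha)^{-2}\quad(\alpha<1),\qquad \Xi_n=n^{(1-1/\alpha)/2+o(1)}\quad(\alpha>1).$$
The critical window is $1/(\kappa u)=\log n-\log\log n+x$. In it,
$$\Xi_n\sim(\log n)^2\,\Psi(me^{-x}/\kappa).$$

For regular maps we can say more. Write $\langle\cdot\rangle$ for the average over $\theta\in[-\pi,\pi]$.

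**Theorem 2.** *Consider $p$-valent maps with $n+2$ faces, for any $p\ge3$. Then $\kappa=\sqrt{p-1}/(\pi(p-2))$.*

*(a) Let $-1\le u\le0$. Let $y(x)$ be the increasing branch through $0$ of the inverse of $y-y^{p-1}$, and put $W(x)=(1+u)x-uy(x)$. Let $r>0$ be the unique solution of $\langle W(x_c-2r+2r\cos\theta)\rangle=0$. Then*
$$\rho(u)=r\,\langle W(x_c-2r+2r\cos\theta)\cos\theta\rangle,\qquad C(u)=p\,\kappa\,\rho(u)\sqrt{\frac2{x_cr^3}}.$$

*(b) There is $\epsilon_p>0$ such that the first line of (1) holds for all $u\in(-1-\epsilon_p,0)$.*

For cubic maps and $-1\le u<0$, part (a) reads
$$Z_n(u)\sim\frac{6\pi}{u^2r^{3/2}}\,\frac{\rho^{1-n}}{n^3\log^2n},$$
with
$$2(1+u)r-\frac{4u}\pi\sqrt r=\frac{1-u}4,\qquad \rho=(1+u)r^2-\frac{4u}{3\pi}r^{3/2}.$$
In particular $Z_n(-1)\sim8\,(384/\pi^2)^n/(n^3\log^2n)$. For $p=4$, part (a) recovers the constant of [BC].

**Corollary 3.** *Under (H1) and (H2), the series $\sum_nZ_n(u)t^n$ is not D-finite for any $u\in[-1,0)$.*

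**Method.** We start from the contraction of forests and the positivity in $u+1$, both used in [BC]. We extend this positivity to a Laurent series $Y$ that controls the whole circle of convergence (§3). Near the singularity we do not invert the equations, but change variables in Cauchy's integral (§5–6). This is what gives uniformity.

## 2. Generating functions

We use the following result of [BDG, BG], in the form quoted in [BC, §3.1]. Give weight $z$ to each face and $\gamma_k$ to each vertex of degree $k$, and put $Q(x)=\sum\gamma_kx^{k-1}$. Define formal series $R,S$ by
$$X=w+S+R/w,\qquad R=z+[w^{-1}]Q(X),\qquad S=[w^0]Q(X).\tag{3}$$
Then the series of maps with an unweighted root vertex of degree $k$ has $z$-derivative $[w^0]X^k$.

We often use the symmetry $[w^{-j}]X^k=R^j[w^j]X^k$. It gives
$$R\,\big(1-[w^1]Q(X)\big)=z.\tag{4}$$

For the moment let $s$ be a formal weight per vertex. The series $T(x)$ defined by $T=sP(x+T)$ counts plane trees with dangling half-edges, rooted at one of them, with weight $x$ for each of the others. We take $Q=uT$ in (3), and eventually set $z=t$ and $s=t^\beta$. In the even case $T$ is odd and $S=0$.

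**Lemma 4.** *We have*
$$L(t):=\frac1u\log\frac Rt=\sum_M\frac{f(f-1)}{2e}\,\mathrm{wt}(M)\,t^{|M|}.$$

*Proof.* We first recall the classical interpretation of $\log(R/z)$ for general $Q$. The series $\mathcal M$ of all maps satisfies
$$\partial_z\mathcal M=[w^0]XQ(X)=2(R-z)+S^2.$$
The Jacobian matrix $J$ of (3) with respect to $(R,S)$ has the form $\begin{pmatrix}\alpha&R\alpha'\\ \alpha'&\alpha\end{pmatrix}$, and so does its inverse. Differentiating (3) in $z$ shows that the first column of $J^{-1}$ is $(R_z,S_z)^{\top}$.

Apply $D=z\partial_z+\sum\gamma_k\partial_{\gamma_k}$ to (3). This gives $(DR,DS)^\top=J^{-1}(R,S)^\top$, so
$$D\log(R/z)=R_z+SS_z-1=\tfrac12\partial_z^2\mathcal M.$$
By Euler's formula, $D$ multiplies $z^{f-2}\prod\gamma_{\deg x}$ by $e$. Hence
$$\log(R/z)=\sum_M\frac{f(f-1)}{2e}z^{f-2}\prod_x\gamma_{\deg x}.$$

Now consider a forested map with $f\ge2$. It has $e'\ge1$ edges outside the forest. Summing over all rootings with weight $1/(2e)$ is the same as summing over rootings outside the forest with weight $1/(2e')$.

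Contracting the forest is a bijection from the latter objects to maps with $e'$ edges and $f$ faces in which each vertex of degree $k$ carries a tree counted by $[x^{k-1}]T$. See [BC, §3]. Each tree receives a weight $u$, and dividing by $u$ gives the claim. ∎

Write $L_n(u)=[t^n]L$. Most of the paper proves the following statement.

**Proposition 5.** *There are a continuous function $\rho>0$, a function $C_L>0$ and constants $\kappa,m>0$ such that, whenever $u_n\to u_0$ in $[-1,\infty)$,*
$$L_n(u_n)\sim C_L(u_0)\,\rho(u_n)^{-n}\,n^{-2}\,\Xi_n(u_n).$$

## 3. The disc of convergence

Fix $u_0\ge-1$. In this section $u=u_0$ unless stated otherwise.

### 3.1 A positive series

Put $Y=X+T(X)$, a power series in $s$, $w$ and $z/w$. Then $T(X)=sP(Y)$. Let $\Pi$ be the operator that keeps the terms of degree $0$ and $-1$ in $w$. Equation (3) becomes
$$Y=w+z/w+(1+u\Pi)\big(sP(Y)\big).\tag{5}$$
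Induction on the degree in $s$ shows that **$Y$ has non-negative coefficients for $u\ge-1$**. It contains the monomials $w$ and $z/w$, and $sw^{k-1}$ for each $k\ge2$ with $g_k>0$.

For any $u$, the series $Y$ is majorized by the solution of $\bar Y=w+z/w+(1+|u|)sP(\bar Y)$. Now set $z=t$ and $s=t^\beta$. By (H2), $Y(t,w)$ converges and is small when $w$ and $t/w$ are small.

For complex $t$, the map $y\mapsto y-sP(y)$ has a derivative with positive real part on the disc
$$\{|y|<y_*,\ |s|P'(|y|)<1\}.$$
It is therefore injective there. Let $\mathcal U\subset\mathbb C^2$ be the open set of all pairs $(t,x)=(t,y-sP(y))$ with $y$ in this disc.

On $\mathcal U$ the function $T(t,x)=y-x$ is analytic, and it is real at real points. Since $|sP'(y)|<1$,
$$T_x=\frac{sP'(y)}{1-sP'(y)}\quad\text{satisfies}\quad \operatorname{Re}T_x>-\tfrac12.\tag{6}$$
Consequently $W=x-uT$ satisfies
$$\operatorname{Re}W_x\ge\tfrac12\ \text{ on }\mathcal U\qquad\text{if }-1\le u\le0.\tag{7}$$

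### 3.2 The critical point

For $t>0$ let $I_t=\{w>0:\ Y(t,w)<y_c(t)\}$, and put
$$\rho_0=\sup\{t:\ I_t\neq\emptyset\}.$$
For small $t$ we have $\sqrt t\in I_t$. Also $Y\ge w+t/w\ge2\sqrt t$, and $y_c$ is non-increasing. Hence $0<\rho_0<\infty$ and $y_c(\rho_0)>0$.

**Lemma 6.** *The series $R,S$ converge absolutely for $|t|\le\rho_0$, and $R>0$ on $(0,\rho_0]$. Put $r(t)=\sqrt{R(t)}$ and $r_0=r(\rho_0)$.*

*(a) We have $r(t)\in I_t$ for $0<t<\rho_0$, and $Y(\rho_0,r_0)\le y_c(\rho_0)$.*

*(b) If $|t|\le\rho_0$ and $|w|=r_0$, then $(t,X)\in\mathcal U$ and $T(t,X)=sP(Y)$, except possibly when $(t,w)=(\xi^2\rho_0,\xi r_0)$ with $\xi^d=1$. There is no exception if $Y(\rho_0,r_0)<y_c(\rho_0)$.*

*Proof.* Let $t<\rho_0$, and take $t'>t$ and $w'\in I_{t'}$. By positivity, $I_t\supset[w't/t',w']$. Since $Y$ is convex in $\log w$, the set $I_t$ is an interval, with endpoints $0<w_1<w_2<\infty$. Fatou's lemma gives $Y(t,w_i)\le y_c(t)$.

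Suppose one of these inequalities is strict. Then $Y=X+T(t,X)$ continues analytically in $w$ across $w_i$. By Pringsheim's theorem the Laurent series converges beyond $w_i$, so $I_t$ extends beyond $w_i$. This is a contradiction.

Hence $X(w_1)=X(w_2)=x_c(t)$, which forces $R(t)=w_1w_2$. Thus $R(t)>0$ and $r(t)\in I_t$.

Since $r+t/r<y_c(t)$, the function $r(t)$ has a finite positive limit point $r_0$ as $t\uparrow\rho_0$. Fatou's lemma gives $Y(\rho_0,r_0)\le y_c(\rho_0)<y_*$. So $sP(Y)$ converges at $(\rho_0,r_0)$, and $R,S$ converge absolutely at $\rho_0$. By continuity $R(\rho_0)=r_0^2$.

For (b), the conclusion holds whenever $|Y(t,w)|<y_c(\rho_0)$. Otherwise $Y(\rho_0,r_0)=y_c(\rho_0)$, and all monomials of $Y(t,w)$ have maximal modulus and the same argument. Write $w=\xi r_0$. Comparing $w$ with $t/w$ gives $t=\xi^2\rho_0$. Comparing $w$ with $sw^{k-1}$ gives $\xi^{k-2+2\beta}=1$ for each allowed $k\ge2$. ∎

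Define
$$\Phi_j(t,R,S)=\big\langle w^{-j}\,T(t,w+S+R/w)\big\rangle,\qquad w=r_0e^{i\theta},$$
and define $A_j$ in the same way with $T_x$ in place of $T$. By Lemma 6, for $|t|\le\rho_0$ with $t^q\ne\rho_0^q$, the point $(t,R(t),S(t))$ solves the system
$$R=t+u\Phi_{-1},\qquad S=u\Phi_0,\tag{8}$$
and this system is analytic near that point. Its Jacobian is
$$J=\begin{pmatrix}1-uA_0&-uA_{-1}\\-uA_1&1-uA_0\end{pmatrix}.$$

Wherever $Y(|t|,r_0)<y_c(|t|)$, we have
$$A_j=[w^j]\sum_{i\ge1}(sP'(Y))^i.$$
This is a series with non-negative coefficients, and $A_{-1}=RA_1$. For $t>0$ it follows that
$$\det J=J_+J_-,\qquad J_\pm=1-u(A_0\pm rA_1).$$
Similarly, all partial derivatives of the $\Phi_j$ are non-negative at such points $t>0$. Indeed, the derivatives of $T$ are polynomials with non-negative coefficients in $s$, the $P^{(i)}(Y)$ and $1/(1-sP'(Y))$.

**Lemma 7.**

*(a) If $u_0\le0$, then $Y(\rho_0,r_0)=y_c(\rho_0)$, and so $S(\rho_0)+2r_0=x_c(\rho_0)$.*

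*(b) If $u_0>0$, then $Y(\rho_0,r_0)<y_c(\rho_0)$ and $J_+(\rho_0)=0$.*

*(c) In both cases, $J$ is invertible for $|t|\le\rho_0$ with $t^q\neq\rho_0^q$.*

*Proof.* We first note:

> $(*)$ If $Y(\rho_0,r_0)<y_c(\rho_0)$, then $\det J(\rho_0)=0$.

Otherwise, by the implicit function theorem, $R$, $S$ and $Y(t,r_0)$ would be analytic at $\rho_0$. Pringsheim's theorem would then give $r_0\in I_t$ for some $t>\rho_0$.

*The case $u_0\le0$.* Suppose that $(t,X)\in\mathcal U$ on the whole circle $|w|=r_0$, and that $J(\alpha_1,\alpha_0)^\top=0$. With $H=\alpha_0+\alpha_1/w$, this says $\Pi(W_xH)=0$. Since $\Pi$ is an orthogonal projection in $L^2$ of the circle, we get $\langle W_x|H|^2\rangle=0$. Then $H=0$ by (7). This proves (c), and with $(*)$ it proves (a).

*The case $u_0>0$.* For $0<t<\rho_0$, differentiate (8) in $t$ and use $(1,r)J=J_+\cdot(1,r)$. This gives
$$J_+\,(R'+rS')=1+u\,\partial_t\Phi_{-1}+ur\,\partial_t\Phi_0>0.$$
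As $R',S'\ge0$, we get $J_+>0$, and hence $A_0<1/u$.

Suppose that $Y(\rho_0,r_0)=y_c(\rho_0)$. The function $T$ has a square-root singularity at $x_c$, so
$$T_x\big(\rho_0,\,x_c-2r_0(1-\cos\theta)\big)\asymp1/|\theta|\qquad(\theta\to0).$$
Fatou's lemma and (6) would give $A_0(t)\to\infty$ as $t\uparrow\rho_0$, a contradiction. Now $(*)$ and $0\le J_+\le J_-$ give (b).

For (c), note that $A_0$ dominates $[w^0]\sum_i(sP'(w+t/w))^i$ coefficientwise. It therefore contains $t^j$ whenever $2j$ is a sum of numbers $k-2+2\beta$ with $k\ge2$ allowed. This includes all large multiples $j$ of $q$. So $\operatorname{Re}A_0(t)<A_0(\rho_0)$ at the points considered in (c), and
$$|1-uA_0(t)|>1-uA_0(\rho_0)=ur_0A_1(\rho_0)\ge u\,|A_1(t)A_{-1}(t)|^{1/2}.\qquad∎$$

**Lemma 8.** *Let $\mathcal K\ni0$ be a compact convex subset of $\{|t|\le\rho_0,\ t^q\neq\rho_0^q\}$. Then $R$, $S$ and $L$ are analytic in $(t,u)$ near $\mathcal K\times\{u_0\}$.*

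*Proof.* By Lemma 7(c) and compactness, the solution of (8) extends analytically to such a neighbourhood.

Since $Y(0,w)$ is a power series in $w$, the set $\mathcal U$ contains $\{0\}\times\{|x|\le r_0\}$. So near the origin the $\Phi_j$ are the sums of their formal counterparts. By local uniqueness, the extension agrees with the series $R,S$ for all $u$ near $u_0$.

Finally, (4) gives $R(1-u\Phi_1)=t$, and $\Phi_1=0$ at $t=0$. So $1-u\Phi_1$ never vanishes, and $L=-u^{-1}\log(1-u\Phi_1)$ is analytic. ∎

## 4. Proposition 5 for $u_0>0$

In the even case put $\tilde S=0$. Otherwise some odd degree $k\ge3$ is allowed, so $1-uA_0=ur_0A_1>0$ at $\rho_0$. We can then solve the second equation of (8) locally as $S=\tilde S(t,R,u)$. By implicit differentiation, $\tilde S_t$, $\tilde S_R$ and $\tilde S_{RR}$ are non-negative at the critical point.

The system becomes
$$R=G(t,R,u):=t+u\Phi_{-1}(t,R,\tilde S).$$
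At the critical point we have $G_R=1$, because $J_+=0$. We also have $G_t\ge1$ and
$$G_{RR}\ge u\,[w^1]\frac{sP''(Y)}{(1-sP'(Y))^3}>0.$$
The last coefficient is positive because the series dominates a positive multiple of $(w+t/w)^{2k-5}$, for any allowed $k\ge3$.

By the Weierstrass preparation theorem, $R$ is locally an analytic function of $u$ and $\sqrt{1-t/\rho(u)}$. Here $\rho$ is analytic, $\rho(u_0)=\rho_0$, and the coefficient of the square root is negative. The same holds for $L$.

Since $L$ is a series in $t^q$, Lemma 8 provides continuation to a $\Delta$-domain with $q$ indentations, uniformly for $u$ near $u_0$. Singularity analysis [FS, Ch. VI and Lemma IX.2] gives
$$L_n(u)\sim c(u)\,\rho(u)^{-n}n^{-3/2}$$
uniformly near $u_0$, with $c$ continuous and positive. For any $\kappa,m>0$, (2) shows that $\Xi_n(u_n)/\sqrt n$ tends to a positive constant depending on $u_0$. This proves Proposition 5 for $u_0>0$.

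## 5. A local parametrization for $-1\le u_0\le0$

Put $\varepsilon=x_c(t)-S-2r$, and use $(t,r,\varepsilon)$ as coordinates in place of $(t,R,S)$. By Lemma 7(a), the critical point is $(\rho_0,r_0,0)$.

On the circle $w=re^{i\theta}$ we have $X=x_c(t)-\varepsilon-2r(1-\cos\theta)$. Define
$$\Theta_\pm=\langle(1\pm\cos\theta)\,T(t,X)\rangle,$$
$$E_\pm=\langle(1\pm\cos\theta)\,W(t,X)\rangle\mp t/r=S\pm(r-t/r)-u\Theta_\pm.$$
For $t<\rho_0$, both $r_0$ and $r(t)$ lie in $I_t$. Near such a point we may therefore move the circle in (8) to $|w|=r$. We obtain
$$E_+=E_-=0,\qquad L=-\frac1u\log\Big(1-u\,\frac{\Theta_+-\Theta_-}{2r}\Big).\tag{9}$$

**Convention in the even case.** Here $S=0$. We substitute $r=(x_c(t)-\varepsilon)/2$ in $\Theta_\pm$ and $E_+$, and we replace $E_-$ by $S=x_c(t)-\varepsilon-2r$. Then (9) still holds, and $\Theta_-=-\Theta_+$.

Put
$$\ell=\varepsilon\log\varepsilon,\qquad B=\frac1{\pi\sqrt{2r_0\,sP''(y_c)}}\quad\text{evaluated at }t=\rho_0.$$

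**Lemma 9.** *For real $(t,r,\varepsilon)$ near $(\rho_0,r_0,0)$ with $\varepsilon>0$, we have $\Theta_\pm=\mathcal A_\pm+\mathcal B_\pm\ell$, where $\mathcal A_\pm,\mathcal B_\pm$ are analytic at $(\rho_0,r_0,0)$. At that point $\mathcal B_+=B$. Outside the even case, $\mathcal B_-$ is divisible by $\varepsilon$.*

*Proof.* By Lemma 6(b), the integrand is analytic away from $\theta=0$, and from $\theta=\pi$ in the even case.

Near $x_c$ we have $T=T_0-T_1\sqrt{x_c(t)-x}$, with $T_0,T_1$ analytic and $T_1=\sqrt{2/(sP''(y_c))}$ at $x=x_c$. Put $\sigma=2\sqrt r\sin(\theta/2)$. A small neighbourhood of $\theta=0$ contributes an analytic function plus
$$\int_{-\sigma_0}^{\sigma_0}H_\pm(\sigma)\sqrt{\varepsilon+\sigma^2}\,d\sigma.$$
Here $H_\pm$ is analytic in $(t,r,\varepsilon)$ and in $|\sigma|\le3\sigma_0$. We have $H_-(0)=0$ identically, and $H_+(0)=-2B$ at the critical point.

Substitute $\sigma=\zeta-\zeta'$ with $\zeta\zeta'=\varepsilon/4$. The integral becomes
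$$\int_{\zeta_1}^{\zeta_0}H_\pm(\zeta-\zeta')\,(\zeta+\zeta')^2\,\frac{d\zeta}\zeta,\qquad \zeta_0=\frac{\sigma_0+\sqrt{\sigma_0^2+\varepsilon}}2,\quad\zeta_1=\frac\varepsilon{4\zeta_0}.$$
Expand $H_\pm(\zeta-\zeta')(\zeta+\zeta')^2=\sum c_{ij}\zeta^i\zeta'^j$ and integrate termwise.

The terms with $i\ne j$ give $c_{ij}(\zeta_0^i\zeta_1^j-\zeta_1^i\zeta_0^j)/(i-j)$, and their sum is analytic. The diagonal terms give
$$\log(4\zeta_0^2/\varepsilon)\sum_ic_{ii}(\varepsilon/4)^i,\qquad c_{00}=0,\quad c_{11}=2H_\pm(0).$$
So the coefficient of $\ell$ is $-H_\pm(0)/2+O(\varepsilon)$.

In the even case, the contribution of $\theta=\pi$ to $\Theta_+$ is minus the contribution of $\theta=0$ to $\Theta_-$. It does not change $\mathcal B_+$ at $\varepsilon=0$. ∎

We now treat $\ell$ as an independent variable.

**Lemma 10.** *Near the critical point and for $u$ near $u_0$, the equations (9) define $t$, $r$ and $L$ as analytic functions of $(u,\varepsilon,\ell)$. Write $t=\hat\rho(u)e^{-\tau}$ and $L=\mathrm{const}(u)+\mathcal L$, where $\tau$ and $\mathcal L$ vanish at $\varepsilon=\ell=0$. Their linear parts in $(\varepsilon,\ell)$ are*
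$$\tau_0=a\varepsilon+ub\,\ell,\qquad \mathcal L_0=a_1\varepsilon+b_1\ell,$$
*with $a,b,a_1,b_1$ real-analytic in $u$. At $u=u_0$,*
$$b=\frac B{N\rho_0}>0,\qquad \Delta:=ab_1-uba_1=\frac{hb}{2r_0}>0,$$
*where $N=-\partial_tE_+\ge1/r_0$, with equality if $\beta=0$. If $u_0=0$, then $a(0)=1/(N\rho_0)>0$.*

*Proof.* We compute derivatives along the real solution with $u=u_0$ and $t<\rho_0$, where all integrands are smooth. We do this before applying the even-case convention.

Integration by parts gives $t/r=\langle W\cos\theta\rangle=2r\langle W_x\sin^2\theta\rangle$. Also $J_-=\langle(1-\cos\theta)W_x\rangle\ge1/2$ by (7). Hence
$$\partial_rE_+=-2\langle W_x\sin^2\theta\rangle+t/r^2=0,$$
$$\partial_rE_-=-2\langle W_x(1-\cos\theta)^2\rangle-t/r^2=-4J_-,\qquad \partial_\varepsilon E_-=-J_-,$$
$$\partial_tE_+=\langle(1+\cos\theta)(W_t+x_c'W_x)\rangle-1/r.$$
The last average is zero if $\beta=0$. If $\beta=1$, then $x_c'=-P(y_c)$, and
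$$W_t+x_c'W_x=-(1+u)P(y_c)+u\,\frac{P(y_c)-P(y)}{1-tP'(y)}\le0,$$
because $y=X+T$ is real and $|y|<y_c$. In the even case, the substitution for $r$ does not change $\partial_tE_+$, since $\partial_rE_+=0$.

By Lemma 9 we may let $t\uparrow\rho_0$ in the derivatives that we need. At the critical point, with $u$ fixed, we get
$$dE_+=-N\,dt+(\ast)\,d\varepsilon-B\,d(u\ell),\qquad dE_-=-c\,\big(4\,dr+h\,d\varepsilon\big)+(\ast)\,dt.\tag{10}$$
Here $c>0$, and the stars are finite constants. The Jacobian in $(t,r)$ is invertible, so the implicit function theorem applies. The variable $\ell$ enters $E_\pm$ only through $u\ell$, which gives the form of $\tau_0$ and the value of $b$.

Suppose $u_0<0$. Since $uL=2\log r-\log t$, the second part of (10) gives
$$u_0\mathcal L_0=(\ast)\,\tau_0-\frac h{2r_0}\varepsilon.$$
This yields the value of $\Delta$.

Suppose $u_0=0$. At $u=0$ we have $E_+=x_c(t)-\varepsilon-r-t/r$, so $a(0)=1/(N\rho_0)$. Moreover $t$ and $r$ do not depend on $\ell$, and $L=(\Theta_+-\Theta_-)/(2r)$. Lemma 9 gives $b_1(0)=hB/(2r_0)$, and again $\Delta=hb/(2r_0)$. ∎

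Using the functions $a,b$ obtained at $u_0=0$, define
$$\kappa=\frac{b(0)}{a(0)},\qquad m=b(0)\exp\big(-1-(a/b)'(0)\big).$$
At $u=0$ we have $R=t$ and $S=0$, so $2\sqrt{\rho_0}=2r_0=x_c(\rho_0)$. Thus $\rho(0)$ and $\kappa=B$ have the values stated in Theorem 1.

## 6. Proposition 5 for $-1\le u_0\le0$

In this section $u$ is real and close to $u_0$. The letter $c$ denotes positive constants, and all estimates are uniform in $u$.

Restore $\ell=\varepsilon\log\varepsilon$, with the principal logarithm on a small slit disc. Then
$$\tau=\tau_0+O(|\ell|^2),\qquad \mathcal L'(\varepsilon)=\mathcal L_0'(\varepsilon)+O\big(|\varepsilon|\log^2|\varepsilon|\big).\tag{11}$$

### 6.1 Estimates on two rays

On the rays $\varepsilon=\varrho e^{\pm2\pi i/3}$ we have
$$\operatorname{Re}\tau_0=-\varrho\,\omega(\varrho),\qquad \omega(\varrho)=\tfrac12(a+ub\log\varrho)+\tfrac\pi{\sqrt3}ub.$$

If $u\le0$, put $\varepsilon_*=0$. For small $\varrho$,
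$$\omega(\varrho)\ge c\big(1+|u|\log(1/\varrho)\big).\tag{12}$$

If $u>0$, which occurs only when $u_0=0$, put $\varepsilon_*=\exp(-1-a/(ub))$. Then
$$\omega(\varrho)=ub\Big(\tfrac12\log\frac\varrho{\varepsilon_*}+\frac\pi{\sqrt3}-\frac12\Big).\tag{13}$$
For $\varrho\ge\varepsilon_*/2$ this is at least $0.9\,ub$. It is also at least $a/4$ when $ub\log(1/\varrho)\le a/2$.

In all cases, therefore, $\omega(\varrho)\ge c/\log(1/\varrho)$ for small $\varrho\ge\varepsilon_*/2$. By (11) there is $\delta_0>0$ such that, on the rays,
$$\operatorname{Re}\tau\le-0.99\,\varrho\,\omega(\varrho)\le-\frac{c\varrho}{\log(1/\varrho)}\qquad(\varepsilon_*/2\le\varrho\le\delta_0).\tag{14}$$

### 6.2 Change of variable

**Lemma 11.** *There is $\delta\in(0,\delta_0)$ such that, for $u$ near $u_0$,*
$$nL_n(u)=q\,\hat\rho(u)^{-n}\big(\mathcal I_n+O(e^{-cn})\big),\qquad \mathcal I_n=-\frac1{2\pi i}\int_Ve^{n\tau}\,d\mathcal L,$$
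*where $V$ is the broken line from $\delta e^{-2\pi i/3}$ through $0$ to $\delta e^{2\pi i/3}$.*

*Proof.* First let $u=u_0$. As $\varepsilon\to0$,
$$\arg\tau=\arg\varepsilon+o(1),\qquad \varepsilon\tau'/\tau\to1.\tag{15}$$

Consider a small cap $\{|t|\le\rho_0,\ \operatorname{Re}t\ge\rho_0-\delta_1\}$. On it, the function $\varepsilon(t)=x_c(t)-S(t)-2\sqrt{R(t)}$ is small, and it is analytic except at $\rho_0$. For real $t<\rho_0$ it is positive, and Lemma 10 gives
$$t=\hat\rho\,e^{-\tau(\varepsilon(t))},\qquad L(t)=\mathrm{const}+\mathcal L(\varepsilon(t)).\tag{16}$$

These identities persist along vertical segments as long as $\varepsilon(t)$ stays in the open sector $|\arg\varepsilon|<2\pi/3$. For $t\neq\rho_0$ in the cap, $\varepsilon(t)$ cannot reach the boundary of this sector, because there $\tau=0$ or $\operatorname{Re}\tau<0$. So (16) holds throughout the cap.

Take $\rho_1$ slightly larger than $\rho_0$. By Lemma 8 we may evaluate $nL_n=\frac1{2\pi i}\oint t^{-n}\,dL$ on the boundary of
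$$\{|t|\le\rho_1:\ \operatorname{Re}(\xi t)\le\rho_0-\delta_1\ \text{ whenever }\xi^q=1\}.$$
The circular arcs contribute $O(\rho_1^{-n})$, and the $q$ chords contribute equally.

If $\rho_1$ is close enough to $\rho_0$, the chord near $\rho_0$ is mapped by $\varepsilon(t)$ into the open sector, and (16) holds on it. By (15), its image runs from a point $\varepsilon_1$ in the upper half-plane to $\bar\varepsilon_1$. Moreover $\operatorname{Re}\tau(\varepsilon_1)=\log(\rho_0/\rho_1)<0$.

Put $\delta=|\varepsilon_1|$. Deform the image of the chord into the reverse of $V$ and two arcs of the circle $|\varepsilon|=\delta$. By (15), $\arg\tau$ increases along the arc from $\varepsilon_1$ to $\delta e^{2\pi i/3}$, from a value above $\pi/2$ to a value near $2\pi/3$. So $\operatorname{Re}\tau\le-c$ on this arc and on its conjugate. This proves the formula at $u_0$.

For $u$ near $u_0$, the same $t$-contour is valid by Lemma 8. The identities (16) hold near the midpoint of the chord by Lemma 10, hence along the chord by analytic continuation. The endpoints of the image move continuously, so they can still be joined to $V$ within $\{\operatorname{Re}\tau\le-c\}$. ∎

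Now let $u=u_n\to u_0$, and put $\mu=nub\,\varepsilon_*$. By passing to subsequences, it suffices to treat three cases: $\mu\to\infty$; $u\le0$; and $u>0$ with $\mu$ bounded.

### 6.3 The case $\mu\to\infty$

Here $u\to0^+$. Put $\varepsilon=\varepsilon_*\eta$ and $\psi_u(\eta)=\tau/(ub\varepsilon_*)$, so that $n\tau=\mu\psi_u$. By (11), locally uniformly in the slit $\eta$-plane,
$$\psi_u(\eta)\to\eta\log\eta-\eta,\qquad -ub\,\mathcal L'(\varepsilon_*\eta)\to a(0)b_1(0)=\Delta(0).$$
So $\psi_u$ has a real critical point $\eta_u\to1$, with $\psi_u(\eta_u)\to-1$ and $\psi_u''(\eta_u)\to1$.

Replace the part $|\eta|<\eta_u$ of $V$ by the arc $\eta_ue^{i\theta}$, $|\theta|\le2\pi/3$. On this arc, $\operatorname{Re}\psi_u$ converges in $C^2$ to $-\cos\theta-\theta\sin\theta$. This function has a unique maximum on $[-2\pi/3,2\pi/3]$, at $\theta=0$, and the maximum is non-degenerate.

On the remaining rays, (13) and (14) give $\operatorname{Re}\psi_u\le-1.2\,|\eta|$, and $u\mathcal L'$ is bounded. Laplace's method gives
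$$\mathcal I_n\sim\frac{\Delta\,\varepsilon_*}{ub}\,\frac{e^{\mu\psi_u(\eta_u)}}{\sqrt{2\pi\mu}}\sim\frac{\Delta}{n(ub)^2}\,\Psi(\mu)\,e^{\mu\psi_u(\eta_u)}.\tag{17}$$
The error $O(e^{-cn})$ of Lemma 11 is negligible, since $\mu/n\to0$.

The same computation applies to a fixed small $u>0$, up to a positive constant factor. It identifies the radius of convergence of $L$ as
$$\rho(u)=\hat\rho(u)\exp\big(-ub\,\varepsilon_*\,\psi_u(\eta_u)\big)\qquad(u>0\text{ small}).\tag{18}$$

### 6.4 The cases where $\mu$ is bounded

Now $\varepsilon_*=o(n^{-0.9})$. Let $V_n$ be the part of $V$ with $|\varepsilon|\le n^{-0.9}$. By (14), the rest of $V$ contributes less than any power of $1/n$.

On $V_n$, (12) and (13) give $n\operatorname{Re}\tau_0\le\mu=O(1)$. Also $n(\tau-\tau_0)=O(n^{-0.8}\log^2n)$ by (11). Hence
$$\mathcal I_n=-\frac1{2\pi i}\int_{V_n}e^{n\tau_0}\,d\mathcal L_0+O(n^{-3/2}).\tag{19}$$
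The form $e^{n\tau_0}d\tau_0$ is exact, and its integral over $V_n$ is smaller than any power of $1/n$. So we may subtract from $d\mathcal L_0$ any multiple of $d\tau_0$ whose coefficient is $O(\log n)$.

**Suppose $u\le0$.** Put $\Lambda=a-ub\log n$. Then $c\le\Lambda=O(\log n)$ and $ub/\Lambda=O(1/\log n)$. A direct computation gives
$$d\mathcal L_0-\frac{a_1-b_1\log n}\Lambda\,d\tau_0=\frac\Delta\Lambda\big(1+\log(n\varepsilon)\big)\,d\varepsilon.$$
Set $\sigma=n\Lambda\varepsilon$. Then
$$n\tau_0=\sigma+\frac{ub}\Lambda\,\sigma\log(\sigma/\Lambda),$$
and $n\operatorname{Re}\tau_0\le-c|\sigma|$ on $V_n$ by (12). The main term of (19) is therefore
$$-\frac\Delta{n\Lambda^2}\left[\frac1{2\pi i}\int(1-\log\Lambda+\log\sigma)\,e^\sigma\,d\sigma+O\Big(\frac{(\log\log n)^2}{\log n}\Big)\right],$$
with the integral taken over the full rays. By Hankel's formula, the first term in the bracket equals $-1$. Hence
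$$\mathcal I_n\sim\frac\Delta{n\,(a-ub\log n)^2}.\tag{20}$$
In particular, the radius of convergence is $\rho(u)=\hat\rho(u)$ for $u\le0$.

**Suppose $u>0$.** We have $d\mathcal L_0-(a_1/a)\,d\tau_0=(\Delta/a)\,d\ell$. Since $\omega$ is increasing, extending $V_n$ to the full rays costs less than any power of $1/n$.

On the full rays $\int e^{n\tau_0}d\tau_0=0$, and $ub\,d\ell=d\tau_0-a\,d\varepsilon$. With $\sigma=nub\,\varepsilon$ we have $n\tau_0=\sigma\log\sigma-(1+\log\mu)\sigma$. The main term of (19) is thus
$$\frac\Delta{ub}\cdot\frac1{2\pi i}\int e^{n\tau_0}\,d\varepsilon=\frac\Delta{n(ub)^2}\,\varphi(-1-\log\mu).$$
By (2) and the bound $u|\log\mu|=O(\log n)$, this is at least $c/(n\log^2n)$. It therefore dominates the error in (19). Since $\mu$ is bounded and $\psi_u(\eta_u)\to-1$, we find that $\mathcal I_n$ is again equivalent to the right-hand side of (17).

### 6.5 Conclusion

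Formula (18), the identity $\rho=\hat\rho$ for $u\le0$, and §4 show that the radius $\rho$ is continuous.

As $u\to0^+$ we have $\mu\sim m\,n\,u\,e^{-1/(\kappa u)}$. By (2) and continuity, $\Psi(\mu')\sim\Psi(\mu)$ whenever $\mu'/\mu\to1$.

For $u=u_n\le0$ we have
$$a-ub\log n\sim\frac{b(u_0)}\kappa\,(1+\kappa|u|\log n),$$
both when $u_0<0$ and when $u_0=0$.

Lemma 11, together with (17), (18) and (20), now proves Proposition 5, with
$$C_L(u_0)=\frac{q\Delta\kappa^2}{b^2}=\frac{d\,\kappa^2N\rho_0}{2r_0B}\qquad(-1\le u_0\le0).\tag{21}$$

## 7. Proofs of the main results

### Proof of Theorem 1

It remains to remove the factor $f(f-1)/(2e)$ from $L_n$. We do so by showing that $v/n$ concentrates.

Multiply every $g_k$ by $e^\lambda$, that is, take $s=e^\lambda t^\beta$. This preserves (H1) and (H2). Let $\rho(u,\lambda)$ be the corresponding radius.

The passage from $u_0$ to nearby $u$ in Lemmas 8, 10, 11 and §4 used only analyticity, the implicit function theorem and compactness. It applies equally to small $\lambda$, with $u=u_0$ fixed. So $\rho(u_0,\lambda)$ is the local solution $t$ of:

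* $E_+=E_-=0$ at $\varepsilon=\ell=0$, if $u_0\le0$;
* $G=R$ and $G_R=1$, if $u_0>0$.

In particular it is analytic at $\lambda=0$. Put $\nu=-\partial_\lambda\log\rho(u_0,0)\ge0$.

We claim that $\beta\nu<1$. Let $\beta=1$. Then $t$ enters $E_+$ only through $s$ and the term $-t/r$, and it enters $G$ only through $s$ and the term $t$. At the critical point, therefore,
$$\partial_\lambda E_+=\rho_0(1/r_0-N),\qquad G_\lambda=\rho_0(G_t-1).$$
This gives $1-\nu=1/(r_0N)$ if $u_0\le0$, and $1-\nu=1/G_t$ if $u_0>0$. Both are positive.

Let $u_n\to u_0$ in $[-1,\infty)$. Let $\mathbb P_n$ be the probability measure on maps of size $n$ proportional to $\frac{f(f-1)}{2e}\mathrm{wt}(M)$, at $u=u_n$. By (2), $\log\Xi_n(u_n)=O(\log n)$. Proposition 5, applied to both sets of weights, gives for each fixed $\lambda$
$$\frac1n\log\mathbb E_n\,e^{\lambda v}\to\log\rho(u_0,0)-\log\rho(u_0,\lambda).$$
By Chernoff's bound, $\mathbb P_n(|v/n-\nu|>\epsilon)$ is exponentially small for each $\epsilon>0$.

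We have $e=n+(1-\beta)v\le3n$ and $f=n+2-\beta v$. Hence
$$\sum_{|M|=n,\ f\ge2}\mathrm{wt}(M)=L_n\,\mathbb E_n\frac{2e}{f(f-1)}\sim\frac{2\,(1+(1-\beta)\nu)}{(1-\beta\nu)^2}\,\frac{L_n}n.\tag{22}$$

Maps with $f=1$ are trees. They occur only if $g_1>0$, in which case $\beta=q=1$. Given a tree with $n\ge3$ edges, delete two leaves and join their pendant edges into one edge. This produces a map with two faces and $n-1$ edges, and each such rooted map arises $O(n^2)$ times.

The tree has $\mathsf T(u+1,1)=(u+1)^n$, and the new map has $\mathsf T(u+1,1)\ge(u+1)^{n-2}$. So trees contribute
$$O\big(n^3L_{n-1}\,\mathbb P_{n-1}(f=2)\big).$$
This is exponentially smaller than $L_n$, because $\nu<1$.

Thus, whenever $u_n\to u_0$, the ratio $Z_n(u_n)\,\rho(u_n)^n\,n^3/\Xi_n(u_n)$ tends to a positive limit $C(u_0)$ depending only on $u_0$. Convergence along all such sequences implies that $C$ is continuous and that the convergence is locally uniform. ∎

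### Proof of Theorem 2

Here $P=y^{p-1}$, $\beta=0$ and $d=p-2$. We have $x_cP''(y_c)=(p-2)^2/(p-1)$, which gives $\kappa$.

At the critical point $S+2r=x_c$, and the system (8) reads $\langle W\rangle=0$ and $\langle W\cos\theta\rangle=\rho/r$. These are the equations in (a). The solution $r$ is unique because $W$ is strictly increasing.

Every map of size $n$ has $f=n+2$ and $e=pn/(p-2)$. So for all real $u$,
$$Z_n=\frac{2pn}{(p-2)(n+1)(n+2)}\,L_n.\tag{23}$$
Inserting $N=1/r$ and $B=\kappa\sqrt{x_c/(2r)}$ in (21) gives $C(u)$, and proves (a).

For (b), take $u_0=-1$. Lemmas 8, 10 and 11 and the estimate (20) hold for $u$ in a two-sided neighbourhood of $u_0$, because positivity was used only at $u_0$ itself. Now apply (23). ∎

### Proof of Corollary 3

By Theorem 1 and an Abelian theorem, as $t\uparrow\rho$,
$$\sum_nn^3Z_n(u)\,t^n\sim c\,(1-t/\rho)^{-1}\big(\log(1-t/\rho)\big)^{-2}.$$
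The expansion of a D-finite function at a singularity involves only non-negative integer powers of the logarithm [FGS]. So this series is not D-finite, and neither is $\sum_nZ_n(u)t^n$. ∎

## References

* **[BC]** M. Bousquet-Mélou and J. Courtiel, *Spanning forests in regular planar maps*, J. Combin. Theory Ser. A 135 (2015); arXiv:1306.4536.
* **[BCS]** R. Bondesan, S. Caracciolo and A. Sportiello, *Critical behaviour of spanning forests on random planar graphs*, J. Phys. A 50 (2017); arXiv:1608.02916.
* **[BDG]** J. Bouttier, P. Di Francesco and E. Guitter, *Census of planar maps: from the one-matrix model solution to a combinatorial proof*, Nuclear Phys. B 645 (2002), 477–499.
* **[BG]** J. Bouttier and E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. 309 (2012), 623–662.
* **[Co]** J. Courtiel, *Combinatoire du polynôme de Tutte et des cartes planaires*, PhD thesis, Université de Bordeaux, 2014; arXiv:1411.0737.
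* **[CS]** S. Caracciolo and A. Sportiello, *Spanning forests on random planar lattices*, J. Stat. Phys. 135 (2009), 1063–1104.
* **[FGS]** P. Flajolet, S. Gerhold and B. Salvy, *On the non-holonomic character of logarithms, powers, and the nth prime function*, Electron. J. Combin. 11(2) (2005), A2.
* **[FS]** P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
* **[Mu]** R. C. Mullin, *On the enumeration of tree-rooted maps*, Canad. J. Math. 19 (1967), 174–183.
* **[Zo]** V. M. Zolotarev, *One-dimensional Stable Distributions*, American Mathematical Society, 1986.
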